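\documentclass[12pt,letterpaper,english]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}
\title{How Much Does Protected Income Reveal?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fleurbaey and Zambrano characterize three parametric classes of social welfare functions by the income they protect against one and against two beneficiaries, assuming exact answers over an unbounded range of incomes. We remove the parametric restriction, the unbounded range and the exactness. The two questions identify every bounded additively separable evaluator from a compact income range, whose minimal width we determine. Our main result gives, up to constant factors, the worst-case error in an inequality-averse evaluator's equally-distributed equivalent when the answers to any finite list of such questions are known within $\eps$. For the original questions, the optimal exponent of $\eps$ is $2/(1+\mu)$, where $\mu$ is the irrationality exponent of $\log_2 3$. Over all lists of $d$ questions in which the sacrifice may be shared, the supremum of the exponents is exactly $(2d-2)/(2d-1)$. Thus no finite list that starts from equality gives an error proportional to $\eps$. Two questions about two individuals do so if one of them starts from inequality.
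\end{abstract}

\section{Introduction}

In the approach of Atkinson (1970) and Kolm (1976), an evaluator's attitude toward inequality is summarized by the curvature of a function of individual income. This curvature is usually elicited by asking how much may be wasted in a transfer from rich to poor (Okun 1975; see also Fleurbaey and Michel 2001). Fleurbaey and Zambrano (2024), henceforth FZ, ask instead how far one person's income may fall when the incomes of others are allowed to rise without bound. They call the answer her \emph{protected income}.

The central result of FZ (their Proposition 3) is that an evaluator who always protects a fixed fraction of income against one beneficiary, and another fixed fraction against two, belongs to the Kolm-Atkinson class. Their Propositions 5 and 7 are the analogues for the Kolm-Pollak class and for a class with constant protected income elasticity. The proofs follow Tossavainen and Haukkanen (2007) and rest on the irrationality of $\log_2 3$.

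FZ offer these results as a basis for elicitation. For that purpose three things are missing. A respondent need not belong to any of the three classes, can only be asked about a bounded range of incomes, and gives imprecise answers. The last point is the most serious. The density argument behind the characterizations chains together arbitrarily many answers, and errors accumulate along the chain.

This paper deals with all three points. The main result, Proposition \ref{main}, concerns an arbitrary inequality-averse evaluator and an arbitrary finite list of questions, answered within $\eps$ over a compact range. It bounds the resulting error in social evaluation by an explicit function $\omega(\eps)$ that depends only on the list. It also shows that this bound is attained, up to a constant factor and for every $\eps$, around every smooth evaluator. We then evaluate $\omega$. The table summarizes the optimal exponents $h$ in error bounds of the form $C\eps^{h}$, understood as suprema.

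\begin{center}
\begin{tabular}{lc}
\hline
Questions & Optimal exponent\\
\hline
The two questions of FZ & $2/(1+\mu(\log_2 3))\leq 2/3$\\
Best lists of $d$ questions, equal status quo & $(2d-2)/(2d-1)$\\
Two questions, one with an unequal status quo & $1$\\
\hline
\end{tabular}
\end{center}

Several of our tools come from other literatures. With exact answers at all incomes, recovering the evaluator amounts to solving simultaneous Abel equations for commuting maps, a well-studied problem (Jarczyk, \L oskot and Zdun 1994; see Matkowski 2008 for local solutions). We do not claim the uniqueness principle behind this as new. The minimal income range is a variant of the periodicity theorem of Fine and Wilf (1965). The upper bound in the main result iterates the integration by parts behind Koksma's inequality (Kuipers and Niederreiter 1974), and Section 7 uses the doubling argument of Hyers (1941).

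The optimal lists of questions require an estimate on logarithms of rational numbers close to one. We prove it by the graded Pad\'e method of Chudnovsky (1984), developed by Zudilin (1996) and Fischler and Rivoal (2023). Estimates of this kind were announced by Chudnovsky, and ours may overlap with his recent preprint (Chudnovsky 2026), with which we have not compared it in detail. We give a full proof and claim no priority for that lemma.

Section 2 sets up the model. Section 3 treats exact answers on a bounded range, and Section 4 determines which answers an inequality-averse evaluator can give. Section 5 contains the main result, Section 6 compares lists of questions, and Section 7 allows an unequal starting point. Section 8 concludes. The longer proofs are in the Appendix.

\section{Setting and main definitions}

An \emph{evaluator} ranks income distributions by $\sum_i f(y_i)$, where $f:(0,\infty)\to\R$ is continuous and strictly increasing. We call $f$ \emph{bounded} if it is bounded above, \emph{inequality averse} if it is concave, and \emph{smooth} if it is $C^2$ with $f''<0$. The bounded members of the three classes of FZ are smooth.\footnote{Their third class is defined only above a floor $c>0$. Our results apply to it when income is measured from $c$.}

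Suppose that $n$ individuals have income $y$. Of these, $p<n$, including the one whom FZ call Ana, are lowered to a common income $z$, while the others are raised. Let $r=n/p$.

\medskip
\textbf{Protected income:} For $y>0$,
\[
Y_r(y)=\inf\{z>0 \mid pf(z)+(n-p)f(w)\geq nf(y)\text{ for some }w>0\}.
\]
We write $Y^f_r$ when the evaluator needs to be specified. The two functions studied by FZ are $Y_2$ and $Y_3$. An integer $r$ corresponds to Ana bearing the sacrifice alone.

If $f$ is unbounded, $Y_r$ vanishes identically and reveals nothing more. If $f$ is bounded, let its \emph{shortfall} $u$ be a positive multiple of $\sup f-f$. Then $Y_r(y)>0$ if and only if $ru(y)<u(0+)$, and in that case
\begin{equation}\label{schroeder}
u(Y_r(y))=r\,u(y).
\end{equation}
The shortfall of a second evaluator $g$ is always denoted by $v$.

\medskip
\textbf{Survey:} A survey consists of a list $S=\{r_1<\dots<r_d\}$ of $d\geq2$ rational numbers greater than one, called \emph{questions}, and an income range $I=[a,b]$ with $0<a<b$. It records $Y_r(y)$ for $r\in S$ and $y\in I$. It \emph{covers} $f$ if
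\[
Y_{r_d}(a)>0\qquad\text{and}\qquad a\leq Y_{r_d}(b).
\]
Thus all answers are positive, and the range reaches down to the lowest protected income of its top. Both conditions can be read from the answers. For any $S$ and any bounded $f$, they hold for a suitable $I$.

We normalize shortfalls by $u(b)=v(b)=1$ and use the coordinate
\[
x(y)=\frac{\ln u(y)}{\ln r_1},\qquad\text{with}\qquad \ell=x(a),\qquad \theta_j=\frac{\ln r_j}{\ln r_1}.
\]
Its inverse is written $y(x)$. In this coordinate $I$ becomes $[0,\ell]$ and $Y_{r_j}$ becomes the translation by $\theta_j$, where $\theta_1=1$. The condition $a\leq Y_{r_d}(b)$ becomes $\ell\geq\theta_d$.

\medskip
\textbf{Disagreement:} Let $EE_f=f^{-1}\big(\frac1n\sum_i f(y_i)\big)$ be the equally-distributed equivalent. The disagreement between $f$ and $g$ is
\[
D(f,g)=\sup\big\{|EE_f(y_1,\dots,y_n)-EE_g(y_1,\dots,y_n)| : n\geq1,\ y_i\in I\big\}.
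\]
Like the answers, it is measured in units of income. Since $u(EE_f)$ and $v(EE_g)$ are the averages of $u$ and $v$, we have $|u(EE_f)-u(EE_g)|\leq2\max_I|u-v|$. For inequality-averse $f$ the slope of $u$ is bounded away from zero on $I$, so that
\begin{equation}\label{ee}
D(f,g)\leq C\max_I|u-v|.
\end{equation}
Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $f$ and the survey, and may change from line to line.

\section{Identification from a bounded range}

The three characterizations of FZ are instances of one statement, which needs only a compact range.

\begin{prop}\label{exact}
Suppose that the survey covers $f$ and that some $\theta_j$ is irrational. Let $J=[Y_{r_d}(a),b]$. If $\varphi$ is continuous on $J$ and $\varphi(Y_r(y))-\varphi(y)$ is constant on $I$ for each $r\in S$, then $\varphi$ is an affine function of $\ln u$ on $J$. In particular, every evaluator who gives the same answers as $f$ is a positive affine transform of $f$ on $J$.
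\end{prop}

\begin{proof}
Let $c_j$ be the constant associated with $r_j$, and let $R(x)=\varphi(y(x))-c_1x$. Then $R(x+\theta_j)-R(x)=c_j-c_1\theta_j$ for $x\in[0,\ell]$. Taking $j=1$ shows that $R$ agrees on $[0,\ell+1]$ with a continuous function $P$ of period one. For $x\in[0,1]$ we have $x\leq\ell$ and $x+\theta_j\leq\ell+1$, so
\[
P(x+\theta_j)-P(x)=c_j-c_1\theta_j .
\]
Integrating over $[0,1]$ shows that the right side is zero. Hence $P$ has a dense group of periods and is constant. The relation $R(x+\theta_d)=R(x)$ then makes $R$ constant on $[0,\ell+\theta_d]$, which corresponds to $J$.

An evaluator $g$ with the same answers is bounded. For $\varphi=\ln v$, equation (\ref{schroeder}) gives $c_j=\ln r_j$, and we obtain $v=u$ on $J$.
\end{proof}

For example, suppose that $Y_2(y)=\lambda_2y$ and $Y_3(y)=\lambda_3y$ merely for $y\in[\lambda_3b,b]$, with $\lambda_2,\lambda_3\in(0,1)$. Taking $\varphi(y)=\ln y$ shows that $u$ is proportional to $y^{1-\eta}$ on $[\lambda_3^2b,b]$ for some $\eta>1$, and that $\lambda_r=r^{1/(1-\eta)}$. The choices $\varphi(y)=y$ and $\varphi(y)=\ln\ln(y/c)$ give the other two classes of FZ. Every compact interval of incomes lies in some $J$, so the global statements follow, and $Y_2$ and $Y_3$ determine any bounded evaluator everywhere.

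The hypotheses cannot be weakened, even among inequality-averse evaluators.

\begin{prop}\label{necessary}
Let $f$ be smooth, with $Y_{r_d}(a)>0$. Suppose either that all $\theta_j$ are rational, or that $d=2$ and $a>Y_{r_2}(b)$. Then some inequality-averse evaluator gives the same answers as $f$ without being an affine transform of $f$ on $I$.
\end{prop}

\begin{proof}
See Appendix \ref{app:necessary}.
\end{proof}

To illustrate, take a Kolm-Atkinson evaluator with $\eta=2$. The questions of FZ identify her preferences on $[a,b]$ if and only if $b\geq3a$.

\section{Consistent answers}

We next describe all the answers that an inequality-averse evaluator with everywhere positive protection can give to the questions of FZ.

\begin{prop}\label{consistent}
Let $A$ and $B$ be increasing bijections of $(0,\infty)$. There is an inequality-averse evaluator with $Y_2=A$ and $Y_3=B$ if and only if $A\circ B=B\circ A$ and, for all $i,j\in\Z$ with $r=2^i3^j>1$, the composition $T_r=A^i\circ B^j$ satisfies
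\[
T_r(y)<y\qquad\text{and}\qquad T_r(y')-T_r(y)\leq r\,(y'-y)\qquad\text{for all }0<y<y'.
\]
The evaluator is then unique up to a positive affine transform.
\end{prop}

\begin{proof}
If the evaluator exists, (\ref{schroeder}) shows that $u$ is a bijection of $(0,\infty)$ and that $T_r(y)=u^{-1}(ru(y))$. This gives commutation and $T_r(y)<y$. The function $u$ falls $r$ times as much over $[T_r(y),T_r(y')]$ as over $[y,y']$. By convexity its chord over the first interval is at least as steep, which gives the second inequality.

Conversely, let $G=\{2^i3^j: i,j\in\Z\}$, a dense subgroup of $(0,\infty)$. Define $T_s$ for all $s\in G$ by the same formula, and put $\psi(s)=T_s(1)$. Since $\psi(rs)=T_r(\psi(s))$, the function $\psi$ is strictly decreasing and
\begin{equation}\label{chord}
\psi(rs)-\psi(rs')\leq r\,\big(\psi(s)-\psi(s')\big)\qquad(r>1,\ s<s').
\end{equation}
Suppose that the one-sided limits of $\psi$ at some $t>0$ differ by $\delta>0$. By (\ref{chord}), $\psi$ then jumps by at least $\delta/2$ at each of the infinitely many points $t/r$ with $r\in G\cap(1,2)$. This is impossible for a monotone function. So $\psi$ extends to a continuous, strictly decreasing function on $(0,\infty)$, and (\ref{chord}) holds for real $r,s,s'$.

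With $s'=rs$, inequality (\ref{chord}) says that the piecewise linear interpolation of $\psi$ at the points $r^i$, $i\in\Z$, is convex. Letting $r\downarrow1$ shows that $\psi$ is convex. Since $A$ has no fixed point, $\psi(2^i)=A^i(1)$ tends to $0$ as $i\to+\infty$ and to $\infty$ as $i\to-\infty$. Hence $u=\psi^{-1}$ is a convex decreasing bijection of $(0,\infty)$. By continuity $u\circ A=2u$ and $u\circ B=3u$, so $f=-u$ is the required evaluator. Uniqueness follows from Proposition \ref{exact}.
\end{proof}

\section{Imprecise answers}

Suppose now that the answers are known only within $\eps$. We ask how much two evaluators who are indistinguishable at this precision can disagree.

\medskip
\textbf{Margin of error:} For a given survey and a given $f$, let $\mathcal{E}_f(\eps)$ be the supremum of $D(f,g)$ over all inequality-averse $g$ such that
\[
|Y^g_r(y)-Y^f_r(y)|\leq\eps\qquad\text{for all }r\in S,\ y\in I .
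\]

To state the result, consider the points of the circle $\R/\Z$ that can be reached in at most $N$ steps $\pm\theta_j$:
\[
O_N=\Big\{\sum_{j=2}^dk_j\theta_j \bmod 1 : k\in\Z^{d-1},\ |k|\leq N\Big\},\qquad |k|=\sum_j|k_j| .
\]
Let $\Delta(N)$ be the length of the largest gap that $O_N$ leaves in the circle, so that $\Delta(0)=1$. Define
\[
\omega_S(\eps)=\min_{N=0,1,2,\dots}\big\{\eps N+\Delta(N)^2\big\}.
\]
The first term is the error accumulated along a chain of $N$ answers. The second is the cost of interpolating between the incomes that such chains reach. It is quadratic because of inequality aversion.

\begin{prop}[Main result]\label{main}
Let $f$ be inequality averse and let the survey $(S,I)$ cover $f$. Then there is $C$ such that
\[
\mathcal{E}_f(\eps)\leq C\,\omega_S(\eps)\qquad\text{for all }0<\eps\leq1 .
\]
If $f$ is smooth, there is also $c>0$ such that
\[
\mathcal{E}_f(\eps)\geq c\,\omega_S(\eps)\qquad\text{for all }0<\eps\leq1 .
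\]
\end{prop}

\begin{proof}
See Appendix \ref{app:main}.
\end{proof}

The upper bound requires no differentiability, and no prior restriction on $g$ other than concavity. The lower bound shows that all smooth evaluators, including those of FZ, are recovered at the same rate, which is a property of the questions alone.

Finitely many income levels suffice for the upper bound. The chord argument in Proposition \ref{consistent} shows that $Y_r$ is $r$-Lipschitz for every inequality-averse evaluator. Asking only on a grid of mesh $\eps$ therefore multiplies the imprecision, and hence $\omega_S$, by at most a constant.

\section{Choosing the questions}

With two questions, the rate is given by a continued fraction. Let $\theta$ be irrational, with convergents $p_k/q_k$ and $q_0=1$. Its \emph{irrationality exponent} $\mu(\theta)$ is the supremum of the $\nu$ such that $|\theta-p/q|<q^{-\nu}$ for infinitely many fractions $p/q$. We use the standard facts
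\[
\Big|\theta-\frac{p_k}{q_k}\Big|<\frac{1}{q_kq_{k+1}},\qquad \mu(\theta)=1+\limsup_{k\to\infty}\frac{\ln q_{k+1}}{\ln q_k}\geq2 .
\]
Let $h(S)$ be the supremum of the $h$ such that $\omega_S(\eps)=O(\eps^h)$ as $\eps\to0$.

\begin{prop}\label{two}
Let $d=2$ and let $\theta=\theta_2$ be irrational. For $0<\eps\leq1$, the ratio of $\omega_S(\eps)$ to $\min_k\{\eps q_k+q_k^{-2}\}$ lies in $[1/4,4]$. Moreover,
\[
h(S)=\frac{2}{1+\mu(\theta)} .
\]
\end{prop}

\begin{proof}
The points $j\theta$, $0\leq j<q_k$, are obtained by moving each multiple of $1/q_k$ on the circle by less than $1/q_k$, all in the same direction. So $\Delta(q_k)\leq2/q_k$, which gives the upper bound on the ratio. Given $N\geq1$, choose $k$ with $q_k\leq4N<q_{k+1}$. Every point of $O_N$ is then within $1/(4q_k)$ of a multiple of $1/q_k$. So $\Delta(N)\geq1/(2q_k)$ and $\eps N+\Delta(N)^2\geq(\eps q_k+q_k^{-2})/4$. For $N=0$ the last inequality holds with $k=0$.

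If $\nu>\mu(\theta)$, then $q_{k+1}=O(q_k^{\nu-1})$. Taking the least $k$ with $q_k\geq\eps^{-1/(1+\nu)}$ gives $\eps q_k+q_k^{-2}=O(\eps^{2/(1+\nu)})$. If $1<\nu<\mu(\theta)$, then $q_{k+1}\geq q_k^{\nu-1}$ for infinitely many $k$. For such $k$ and $\eps=q_k^{-(1+\nu)}$, every term of the minimum is at least $\min\{q_k^{-2},\eps q_{k+1}\}=\eps^{2/(1+\nu)}$. Letting $\nu\to\mu(\theta)$ from both sides completes the proof.
\end{proof}

For the questions of FZ, $\theta=\log_23$ and the denominators are $1,1,2,5,12,41,53,\dots$ The source of the difficulty is easy to see. A ripple in the shortfall that repeats twelve times per doubling is invisible to $Y_2$. It is also nearly invisible to $Y_3$, because $3^{12}$ is close to $2^{19}$.

By a theorem of Wu and Wang (2014), $|k_0+k_1\ln2+k_2\ln3|\geq H^{-4.117}$ for all integers $k_0,k_1,k_2$ with $H=\max(|k_1|,|k_2|)$ large enough. Hence $\mu(\log_23)\leq5.117$ and
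\[
0.326<h(\{2,3\})\leq 2/3 .
\]
Equality holds on the right exactly when $\mu(\log_23)=2$, which we do not prove. Irrationality exponents of logarithms and of their quotients are the subject of recent preprints (Chudnovsky 2026; Liu, Jiang and Zhang 2026). We do not rely on them, but any better bound on $\mu(\log_23)$ can be substituted in Proposition \ref{two}.

When the questions can be chosen, the optimal exponent can be determined completely.

\begin{prop}\label{best}
Let $d\geq2$ and $h_d=(2d-2)/(2d-1)$.
\begin{enumerate}
\item[(i)] Every list of $d$ questions satisfies $\omega_S(\eps)\geq 9^{1-d}\eps^{h_d}$ for $0<\eps\leq1$.
\item[(ii)] For every $h<h_d$ and every sufficiently large integer $n$, each of the lists
\[
\Big\{1+\frac1n,\dots,1+\frac dn\Big\}\qquad\text{and}\qquad\{n,n+1,\dots,n+d\}
\]
satisfies $\omega_S(\eps)=O(\eps^h)$.
\end{enumerate}
Consequently, the supremum of $h(S)$ over lists of $d$ questions is $h_d$.
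\end{prop}

\begin{proof}
(i) The set $O_N$ has at most $(2N+1)^{d-1}$ points, so $\Delta(N)\geq(2N+1)^{1-d}$. If $N\geq\eps^{-1/(2d-1)}$, then $\eps N\geq\eps^{h_d}$. Otherwise $2N+1\leq3\eps^{-1/(2d-1)}$, and $\Delta(N)^2\geq9^{1-d}\eps^{h_d}$.

(ii) See Appendix \ref{app:best}.
\end{proof}

In the first list, $n$ people share the sacrifice for the sake of $1,\dots,d$ beneficiaries. In the second, Ana bears it alone, at the price of one more question. Finite lists about Ana alone therefore achieve every exponent below one. By (i), no finite list achieves one.

\section{Unequal status quo}

FZ also define Ana's protected income when she starts at $y$ and a single beneficiary, Ben, starts at $y'$:
\[
Y(y,y')=\inf\{z>0\mid f(z)+f(w)\geq f(y)+f(y')\text{ for some }w>0\}.
\]
When it is positive, it satisfies $u(Y(y,y'))=u(y)+u(y')$. With exact answers this adds nothing to $Y_2$ and $Y_3$. With imprecise answers it removes the limitation found in Proposition \ref{best}, even if Ben's initial income is held fixed.

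\begin{prop}\label{unequal}
Let $f$ be inequality averse, with $Y_2(a)>0$ and $a\leq Y_3(b)$. Let $0<\eps\leq1$. Every inequality-averse $g$ whose answers $Y(y,y)$ and $Y(y,b)$ are within $\eps$ of those of $f$ for all $y\in I$ satisfies $D(f,g)\leq C\eps$. If $f$ is smooth, some such $g$ satisfies $D(f,g)\geq c\eps$.
\end{prop}

\begin{proof}
See Appendix \ref{app:unequal}.
\end{proof}

The reason for the improvement is that questions starting from equality all multiply the shortfall by a constant, so errors along a chain can only add up. Here one question doubles the shortfall and the other shifts it. Used together, they halve the accumulated error at each round.

\section{Conclusions}

Protected income identifies every bounded additively separable evaluator, and a compact income range is enough to recover her preferences on that range. Its reliability depends on which questions are asked. For the two questions of FZ, the worst-case error in social evaluation is at least of order $\eps^{2/3}$, even for a Kolm-Atkinson evaluator. Longer lists of the same kind can bring the exponent arbitrarily close to one, but never make the error linear.

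Our results concern rates. We have not optimized the constants, and the groups in Proposition \ref{best} may have to be very large. The numerical value of the exponent for the original questions is reduced to that of $\mu(\log_23)$, but is not determined here. For applications, Proposition \ref{unequal} gives the simplest advice: keep the first question of FZ, and replace the second by one in which Ben starts at a fixed higher income.

\section{References}

Atkinson, A. B. (1970). On the measurement of inequality. \emph{Journal of Economic Theory}, 2, 244--263.

Chudnovsky, G. V. (1984). On applications of Diophantine approximations. \emph{Proceedings of the National Academy of Sciences}, 81, 7261--7265.

Chudnovsky, G. V. (2026). Irrationality exponents of logarithmic numbers: Values, quotients, and graded approximation. arXiv:2610.28079.

Fine, N. J., \& Wilf, H. S. (1965). Uniqueness theorems for periodic functions. \emph{Proceedings of the American Mathematical Society}, 16, 109--114.

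Fischler, S., \& Rivoal, T. (2023). Rational approximations to values of $E$-functions. arXiv:2312.12043.

Fleurbaey, M., \& Michel, P. (2001). Transfer principles and inequality aversion, with an application to optimal growth. \emph{Mathematical Social Sciences}, 42, 1--11.

Fleurbaey, M., \& Zambrano, E. (2024). Protected income and inequality aversion. arXiv:2408.04814.

Hyers, D. H. (1941). On the stability of the linear functional equation. \emph{Proceedings of the National Academy of Sciences}, 27, 222--224.

Jarczyk, W., \L oskot, K., \& Zdun, M. C. (1994). Commuting functions and simultaneous Abel equations. \emph{Annales Polonici Mathematici}, 60, 119--135.

Kolm, S. C. (1976). Unequal inequalities. I. \emph{Journal of Economic Theory}, 12, 416--442.

Kuipers, L., \& Niederreiter, H. (1974). \emph{Uniform Distribution of Sequences}. Wiley.

Liu, J., Jiang, K., \& Zhang, P. (2026). Irrationality exponents of logarithms of positive rational numbers. arXiv:2610.10192.

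Matkowski, J. (2008). Iteration groups, commuting functions and simultaneous systems of linear functional equations. \emph{Opuscula Mathematica}, 28(4).

Okun, A. M. (1975). \emph{Equality and Efficiency: The Big Tradeoff}. Brookings Institution.

Tossavainen, T., \& Haukkanen, P. (2007). The Schr\"oder equation and some elementary functions. \emph{International Journal of Mathematical Analysis}, 1(3), 101--106.

Wu, Q., \& Wang, L. (2014). On the irrationality measure of $\log 3$. \emph{Journal of Number Theory}, 142, 264--273.

Zudilin, W. (1996). On a measure of irrationality for values of $G$-functions. \emph{Izvestiya: Mathematics}, 60(1), 91--118.

\section{Appendix}

\subsection{Two lemmas}

The first lemma shows that approximate answers already bound the slope of a concave evaluator. Derivatives of convex functions are taken from the right.

\begin{lem}\label{slope}
Let $f$ be inequality averse and let $a_*>Y^f_r(a)>0$. There are $\eps_0\in(0,a_*)$ and $C$, depending only on $f,I,r,a_*$, with the following property. If $g$ is inequality averse and $|Y_r^g-Y_r^f|\leq\eps_0$ on $I$, then $g$ is bounded, and $v+|v'|\leq C$ on $[a_*-\eps_0,\infty)$.
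\end{lem}

\begin{proof}
Put $z_0=Y^f_r(a)$, $\gamma=(a_*-z_0)/3$ and $\delta=\min_I(y-Y^f_r(y))>0$. Let $\eps_0=\min\{z_0/2,\gamma,\delta/2\}$. The answers of $g$ on $I$ are positive, so $g$ is bounded and (\ref{schroeder}) applies to it.

Iterate $Y^g_r$ from $b$. As long as income is in $I$, each step lowers it by at least $\delta/2$ and multiplies $v$ by $r$. Income falls below $a$ after a bounded number of steps, so $v(a)\leq C$. Since $Y_r^g(a)\leq z_0+\gamma$, we get $v(z_0+\gamma)\leq rv(a)\leq C$. As $v$ is positive, decreasing and convex, $|v'|\leq C/\gamma$ on $[z_0+2\gamma,\infty)$, which contains $[a_*-\eps_0,\infty)$.
\end{proof}

The second lemma produces alternative evaluators. Call $P:\R\to[-1,1]$ a \emph{ripple} if it is $1$-Lipschitz and $P(x)+x^2$ is convex.

\begin{lem}\label{ripple}
Let $f$ be smooth and bounded, and let $U\supset I$ be a compact interval in $(0,\infty)$. There are $\kappa_0,c,C>0$ such that, for every ripple $P$ and every $0<\kappa\leq\kappa_0$ with $P(0)=0$, some inequality-averse $g$ has a shortfall satisfying
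\[
v(y)=u(y)\big(1+\kappa P(x(y))\big),\qquad c\leq -v'(y)\leq C\qquad(y\in U).
\]
If also $\ell\geq1$ and $P(1)=0$, then $D(f,g)\geq c\kappa\max_{[0,1]}|P|$.
\end{lem}

\begin{proof}
Let $\chi\geq0$ be a $C^2$ function with compact support in $(0,\infty)$, equal to one near $U$. Put $w(y)=\chi(y)u(y)P(x(y))$. The functions $u$ and $x$ are $C^2$, $x'<0$, $\chi u\geq0$, and $P''\geq-2$ in the sense of distributions. Hence $|w'|\leq C$ and $w''\geq-C$, uniformly in $P$. On the support of $\chi$ we have $u'\leq-c$ and $u''\geq c$. So for small $\kappa$, the function $v=u+\kappa w$ is convex and strictly decreasing, satisfies the slope bounds, and tends to zero at infinity. Also $v(b)=1$. Take $g=-v$.

For the last claim, consider distributions that use only the incomes $y(1)$ and $y(0)=b$. Since $v=u$ at both, $v(EE_g)=u(EE_f)$. Therefore
\[
C\,|EE_f-EE_g|\geq|v(EE_f)-u(EE_f)|\geq\kappa\,|P(x(EE_f))| .
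\]
As the population shares vary, $x(EE_f)$ runs through a dense subset of $[0,1]$.
\end{proof}

\subsection{Proof of Proposition \ref{necessary}}\label{app:necessary}

It suffices to find a ripple $P$ that vanishes near $0$, does not vanish identically on $[0,\ell]$, and satisfies
\begin{equation}\label{invisible}
P(x+\theta_j)=P(x)\qquad(0\leq x\leq\ell,\ 1\leq j\leq d).
\end{equation}
Indeed, Lemma \ref{ripple} with $U=[Y_{r_d}(a),b]$ then gives an evaluator with the same answers. Its shortfall equals $u$ near $b$ but not on all of $I$, so it is not an affine function of $u$ on $I$.

If all $\theta_j$ are rational with common denominator $q$, take a small smooth bump supported in $(0,\min\{\ell,1/q\})$ and repeat it with period $1/q$.

In the remaining case $d=2$, $\theta=\theta_2$ is irrational and $\ell<\theta$. Form a graph on $\R$ by joining each $x\in[0,\ell]$ to $x+1$ and to $x+\theta$. Choose $x_0\in(0,\ell)$ outside $\{0,\ell\}+\Z+\theta\Z$, and let $O$ be its connected component.

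We claim that $O$ is finite. A vertex above $\ell+1$ has at most one neighbor, so it is enough to consider paths inside $[0,\ell+1]$. This interval embeds in the circle $\R/(1+\theta)\Z$ and misses an open arc. On that circle every edge is a step of $\pm1$. Rotation by $1$ is irrational, so both the forward and the backward orbit of $x_0$ enter the missing arc. This proves the claim.

Let $P$ be a sum of identical small smooth bumps with disjoint supports, centered at the points of $O$. Take their radius smaller than the distance from $\{0,\ell\}$ to $O\cup(O-1)\cup(O-\theta)$. Let $x\in[0,\ell]$. If $x$ lies in the bump centered at $o$, then $o\in(0,\ell)$, so $o+\theta_j\in O$. If $x+\theta_j$ lies in the bump centered at $o$, then $o-\theta_j\in(0,\ell)$, so $o-\theta_j\in O$. This gives (\ref{invisible}). \qed

\subsection{Proof of Proposition \ref{main}}\label{app:main}

\emph{Upper bound.} Apply Lemma \ref{slope} with $r=r_d$ and $a_*=Y^f_{r_1}(a)=y(\ell+1)$. Since $D\leq b-a$ and $\omega_S(\eps)\geq\eps$, we may assume that $\eps\leq\eps_0$. Let $g$ be inequality averse, with answers within $\eps$ of those of $f$. Define
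\[
R(x)=\frac{v(y(x))}{u(y(x))}=r_1^{-x}\,v(y(x)),\qquad 0\leq x\leq\ell+1 .
\]

\emph{Step 1: $R$ is almost invariant.} Suppose that $x\geq0$ and $x+\theta_j\leq\ell+1$. Then $y=y(x)$ lies in $I$, and $z=Y^f_{r_j}(y)=y(x+\theta_j)\geq a_*$. By Lemma \ref{slope},
\[
|v(z)-r_jv(y)|=|v(z)-v(Y^g_{r_j}(y))|\leq C\eps .
\]
Dividing by $u(z)=r_ju(y)\geq1$ gives
\begin{equation}\label{almost}
|R(x+\theta_j)-R(x)|\leq C\eps .
\end{equation}

\emph{Step 2: $R'$ has bounded variation.} The function $R$ is bounded and Lipschitz, uniformly in $g$, and almost everywhere
\[
R'(x)=\ln r_1\left(\frac{v'(y(x))}{u'(y(x))}-R(x)\right).
\]
On $[a_*,b]$ the functions $v'$ and $1/u'$ are monotone and bounded by $C$. So the right side is bounded by $C$ and has total variation at most $C$.

\emph{Step 3: passage to the circle.} Let $P$ be the continuous function of period one that equals $R(x)-x(R(1)-R(0))$ on $[0,1]$. Applying (\ref{almost}) with $j=1$ a bounded number of times gives $|P-R|\leq C\eps$ on $[0,\ell+1]$. Because $\theta_j\leq\ell$, inequality (\ref{almost}) holds for all $x\in[0,1]$ and all $j$. By periodicity,
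\begin{equation}\label{almostP}
|P(x+\theta_j)-P(x)|\leq C\eps\qquad\text{for all }x\in\R .
\end{equation}
By Step 2, $P''$ is a signed measure on $\R/\Z$ with total variation at most $C$.

\emph{Step 4: averaging twice.} Fix $N$. Let $\lambda$ be Lebesgue measure on $\R/\Z$. Let $\nu$ be the probability measure that gives each point of $O_N$ a mass equal to the length of the gap on its right. Let $Z(x)$ be the distance from $x$ to the next point of $O_N$ on its right. Then $0\leq Z\leq\Delta(N)$ and $Z'=\nu-\lambda$. For convolution on the circle we have $(\nu-\lambda)*(\nu-\lambda)=\nu*\nu-\lambda$, so
\[
\Big|P*\nu*\nu-\int P\,d\lambda\Big|=|P''*Z*Z|\leq C\,\Delta(N)^2 .
\]
The measure $\nu*\nu$ is supported in $O_{2N}$, so (\ref{almostP}) gives $|P*\nu*\nu-P|\leq C\eps N$. Choosing the best $N$, we find that $P$ is within $C\omega_S(\eps)$ of a constant. Since $P(0)=R(0)=1$, it follows that $|R-1|\leq C\omega_S(\eps)$ on $[0,\ell]$. Hence $|v-u|\leq C\omega_S(\eps)$ on $I$, and (\ref{ee}) completes the proof of the upper bound.

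\medskip
\emph{Lower bound.} Let $\|\cdot\|$ denote the distance to the nearest integer, and define
\[
P(x)=-\min_{k\in\Z^{d-1}}\Big\{\eps|k|+\Big\|x-\sum_{j=2}^dk_j\theta_j\Big\|^2\Big\}.
\]
This function has period one, is $1$-Lipschitz, takes values in $[-1/4,0]$ and vanishes at $0$. Moreover $P(x)+x^2$ is a supremum of affine functions. So $P$ is a ripple. Shifting $k$ by a unit vector shows that $|P(x+\theta_j)-P(x)|\leq\eps$.

Let $M=\max|P|$ and $N=\lfloor M/\eps\rfloor$. By the definition of $P$, every point of the circle is within $\sqrt M$ of $O_N$. Thus $\Delta(N)\leq2\sqrt M$, and
\[
\omega_S(\eps)\leq\eps N+\Delta(N)^2\leq5M .
\]

Apply Lemma \ref{ripple} with $U=[Y^f_{r_d}(a)/2,\,2b]$. For $y\in I$ and $z=Y^f_{r_j}(y)$,
\[
|v(z)-r_jv(y)|=\kappa\,r_ju(y)\,\big|P(x(y)+\theta_j)-P(x(y))\big|\leq C\kappa\eps .
\]
Since $-v'\geq c$ on $U$, we can fix $\kappa$, independently of $\eps$, so small that $v$ takes the value $r_jv(y)$ at a point of $U$ within $\eps$ of $z$. That point is $Y^g_{r_j}(y)$. So the answers of $g$ are within $\eps$ of those of $f$, while $D(f,g)\geq c\kappa M\geq c\kappa\,\omega_S(\eps)/5$. \qed

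\subsection{Proof of Proposition \ref{best}(ii)}\label{app:best}

Let $\Lambda=(\ln(1+1/n),\dots,\ln(1+d/n))$.

\begin{lem}\label{logs}
Let $0<A<d-1$. For every sufficiently large integer $n$, and every $H$ sufficiently large in terms of $n$, there are $d$ linearly independent vectors $k\in\Z^d$ with $|k|\leq H$ and $|k\cdot\Lambda|\leq H^{-A}$.
\end{lem}

We first deduce the proposition. For either list, the point $k\cdot\Lambda/\ln r_1 \bmod 1$ belongs to $O_N$ whenever $k\in\Z^d$ and $|k|\leq N$. This holds for the first list because $\theta_j=\Lambda_j/\ln r_1$, and for the second because $\theta_{j+1}=1+\Lambda_j/\ln r_1$.

Given $t\in[0,1]$, write $(t\ln r_1/\Lambda_1,0,\dots,0)$ in the basis provided by the lemma and round its coordinates to integers. This gives $k\in\Z^d$ with
\[
|k|\leq C+dH\qquad\text{and}\qquad|k\cdot\Lambda-t\ln r_1|\leq dH^{-A}.
\]
Hence $\Delta(N)=O(N^{-A})$. Taking $N$ of order $\eps^{-1/(2A+1)}$ gives $\omega_S(\eps)=O(\eps^{2A/(2A+1)})$. The exponent tends to $h_d$ as $A\uparrow d-1$.

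\begin{proof}[Proof of Lemma \ref{logs}]
We use two classical facts. The first is that $\operatorname{lcm}(1,\dots,K)\leq4^K$. The second is Siegel's lemma: a system of $M_1$ homogeneous linear equations in $M_2>M_1$ unknowns, with integer coefficients bounded by $X\geq1$, has a nonzero integer solution bounded by $(M_2X)^{M_1/(M_2-M_1)}$.

\medskip
\emph{Step 1: a space of polynomials.} Consider vectors $G=(G_1,\dots,G_d)$ of polynomials in $t=(t_1,\dots,t_d)$ with rational coefficients and degree at most $B$. Put
\[
\Phi G=t_1G_1+\dots+t_dG_d .
\]
Call a nonzero $\Q$-subspace $W$ of such vectors \emph{admissible} if it is closed under each $\partial_j=\partial/\partial t_j$. Such a space contains a nonzero constant vector, so $\Phi W\neq0$, and we can set $s(W)=\dim W/\dim\Phi W$. For $\zeta\in\mathbb{C}^d$, the translation $T_\zeta G(t)=G(t+\zeta)$ is the exponential of the nilpotent operator $\sum_j\zeta_j\partial_j$. It therefore preserves the complex span $W_{\mathbb C}$ and has determinant one on it.

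Let $E$ be an admissible space for which $s=s(E)$ is largest. Comparison with the space of all vectors gives
\[
s\geq d\binom{B+d}{d}\Big/\binom{B+d+1}{d}=\frac{d(B+1)}{B+d+1}.
\]
Fix $B$ so large that $s>\max\{d-1,1+A\}$. Then fix $\xi>0$ so small that, with $\alpha=1+d\xi\dim E$,
\begin{equation}\label{xi}
s-\xi>d-1\qquad\text{and}\qquad s-\xi-\alpha>A\alpha .
\end{equation}
In the rest of this proof, $C$ and $O(\cdot)$ depend only on $d,B,E,\xi$.

We will need the following fact.
\begin{quote}
$(*)$ If $W$ is admissible and some nonzero $\beta\in\Q^d$ satisfies $\beta\cdot G\equiv0$ for all $G\in W$, then $s(W)\leq d-1$.
\end{quote}
To prove it, assume that $\beta_1\neq0$, and let $G\in W$ satisfy $\Phi G=0$. Differentiating gives $G_j=-\Phi\partial_jG\in\Phi W$ for each $j$. The equations $\beta\cdot G=0$ and $t\cdot G=0$ determine $G_1,G_2$ from $G_3,\dots,G_d$, because $\beta_1t_2-\beta_2t_1\not\equiv0$. So the kernel of $\Phi$ in $W$ has dimension at most $(d-2)\dim\Phi W$, which proves $(*)$.

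\medskip
\emph{Step 2: an auxiliary function.} Let $L(z)=(\ln(1+z),\dots,\ln(1+dz))$, so that $\Lambda=L(1/n)$. Let $m$ be a large integer and $\sigma=\lfloor(s-\xi)m\rfloor$. Fix a basis of $E$ with integer coefficients. Let $P(z,t)$ be a polynomial of degree at most $m$ in $z$, whose coefficients are unknown integer combinations of this basis. Then
\[
F(z)=T_{-L(z)}P(z,\cdot)
\]
is a power series in $z$ with coefficients in $E$. We require that $\Phi F(z)$ vanish to order at least $\sigma$ at $z=0$.

This is a system of $\sigma\dim\Phi E$ equations in $(m+1)\dim E$ unknowns, and the ratio of these numbers is at most $1-\xi/s$. Its coefficients are fixed rational combinations of Taylor coefficients, of order below $\sigma$, of products of at most $B$ components of $L$. After multiplication by a fixed integer and by $\operatorname{lcm}(1,\dots,\sigma)^B$, they are integers bounded by $C^m$. Siegel's lemma gives a solution $P\neq0$ with integer coefficients bounded by $C^m$.

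\medskip
\emph{Step 3: a bound on vanishing at $1/n$.} Let $W\subset E$ be the $\Q$-span of the Taylor coefficients of $F$. We check that it is admissible. It is nonzero, and all analytic continuations of $F$ take values in $W_{\mathbb C}$. Continuing around the points $-1/j$ shows that $T_\zeta F(z)\in W_{\mathbb C}$ for all $\zeta\in(2\pi\sqrt{-1}\,\Z)^d$. Since $T_\zeta F(z)$ is polynomial in $\zeta$, this holds for all $\zeta\in\mathbb{C}^d$. Differentiating in $\zeta$ gives $\partial_jF(z)\in W_{\mathbb C}$, and hence $\partial_jW\subset W$.

Put $\rho=\dim W$ and $\rho'=\dim\Phi W$. By the choice of $E$, $\rho\leq s\rho'$. The coordinates of $F$ in a basis of $W$ are linearly independent functions. Let $\mathcal F$ be their complex span, and let
\[
\mathcal W=\det(F,F',\dots,F^{(\rho-1)})\not\equiv0
\]
be their Wronskian. We have $F^{(i)}=T_{-L(z)}\nabla^iP$, where
\[
\nabla=\frac{\partial}{\partial z}-\sum_{j=1}^d\frac{j}{1+jz}\,\partial_j .
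\]
Translations preserve $W_{\mathbb C}$ and have determinant one, so $\mathcal W=\det(P,\nabla P,\dots,\nabla^{\rho-1}P)$. With $Q(z)=\prod_j(1+jz)$, each $Q^i\nabla^iP$ is a polynomial in $z$ of degree at most $m+di$. Hence $Q^{\rho(\rho-1)/2}\mathcal W$ is a nonzero polynomial of degree at most $\rho m+O(1)$.

The coordinates of $\Phi F$ span a subspace of $\mathcal F$ of dimension $\rho'$ whose elements vanish to order at least $\sigma$ at $0$. So $\mathcal W$ vanishes there to order at least $\rho'(\sigma-\rho)$. For $n\geq4d$, counting zeros gives
\[
0\leq\operatorname{ord}_{1/n}\mathcal W\leq\rho m-\rho'\sigma+O(1)\leq\xi m\dim E+O(1).
\]
This has two consequences. First, $s(W)\geq s-\xi-O(1/m)>d-1$ for large $m$. Second, no nonzero element of $\mathcal F$ vanishes at $1/n$ to an order greater than $\operatorname{ord}_{1/n}\mathcal W+\rho$. All these orders are therefore bounded by an integer
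\[
K=\xi m\dim E+O(1).
\]

\medskip
\emph{Step 4: the integer vectors.} Put $z=(1+x)/n$, and let $V(x)\in\mathbb{C}^d$ be the value of $n^mF(z)$ at $t=\Lambda$. Explicitly,
\[
V(x)=n^mP\left(\frac{1+x}{n},\ \Big(-\ln\Big(1+\frac{jx}{n+j}\Big)\Big)_{j=1}^d\right)=\sum_{i\geq0}V_i\,x^i .
\]
The $V_i$ are rational vectors. For $i\leq K$ they become integral after multiplication by
\[
M=\operatorname{lcm}(1,\dots,K)^B\prod_{j=1}^d(n+j)^K\leq C^mn^{dK}.
\]

The vectors $V_0,\dots,V_K$ span $\Q^d$. Otherwise some nonzero $\beta\in\Q^d$ is orthogonal to all of them. The function $z\mapsto\beta\cdot F(z)|_{t=\Lambda}$, which lies in $\mathcal F$, then vanishes at $1/n$ to an order greater than $K$, so it is zero. Thus $\beta\cdot G(\Lambda)=0$ for all $G\in W_{\mathbb C}$. By translation invariance $\beta\cdot G\equiv0$ on $W$, which contradicts $(*)$ because $s(W)>d-1$.

On the disc $|z|\leq1/(2d)$, the coefficients of $F(z)$ as a polynomial in $t$ are bounded by $C^m$. For $|x|\leq1$ we have $|z|\leq2/n\leq1/(2d)$, so $|V(x)|\leq C^mn^m$. Also, $\Lambda\cdot V(x)$ is the value of $n^m\Phi F(z)$ at $t=\Lambda$, which vanishes to order at least $\sigma$ at $z=0$. Schwarz's lemma bounds it by $C^mn^m(4d/n)^\sigma$. By Cauchy's inequalities, we find among the $MV_i$ a set of $d$ independent integer vectors $k$ with
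\[
|k|\leq C^mn^{m+dK}\leq C_nX_1^m,\qquad |k\cdot\Lambda|\leq C^mn^{m+dK-\sigma}\leq C_nX_2^{-m}.
\]
Here $X_1=Cn^{\alpha}$, $X_2=n^{s-\xi-\alpha}/C$, and $C_n$ does not depend on $m$.

By (\ref{xi}), $X_2>X_1^A>1$ for all large $n$. Fix such an $n$. Given $H$, take the largest $m$ with $C_nX_1^m\leq H$. Then $H<C_nX_1^{m+1}$, so $C_nX_2^{-m}\leq H^{-A}$ when $H$ is large.
\end{proof}

\subsection{Proof of Proposition \ref{unequal}}\label{app:unequal}

The hypothesis $a\leq Y_3(b)$ means that $u(a)\geq3$. Apply Lemma \ref{slope} with $r=2$ and $a_*=Y^f(a,b)>Y^f_2(a)$. Since $D\leq b-a$, we may assume that $\eps\leq\eps_0$. Define
\[
e(s)=v(u^{-1}(s))-s,\qquad 1\leq s\leq u(a)+1=u(a_*).
\]
As in Step 1 of Appendix \ref{app:main}, the bound on $v'$ turns the closeness of the answers into
\[
|e(s+1)-e(s)|\leq C\eps\quad(1\leq s\leq u(a)),\qquad |e(2s)-2e(s)|\leq C\eps\quad(1\leq s\leq2).
\]
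Let $M=\max_{[1,2]}|e|$. For $s\in[1,2]$, at most two unit steps bring $2s$ back into $[1,2]$. So $2|e(s)|\leq M+3C\eps$, and therefore $M\leq3C\eps$. A bounded number of further unit steps gives $|e|\leq C\eps$ on $[1,u(a)]$. By (\ref{ee}), $D(f,g)\leq C\eps$.

For the lower bound, define $x(y)$ with $r_1=2$, and fix a nonzero smooth ripple $P_0$ supported in $(0,1)$. Apply Lemma \ref{ripple} to $P=\eps P_0$ with $U=[Y^f_2(a)/2,\,2b]$. Then $|v-u|\leq C\kappa\eps$ and $-v'\geq c$ on $U$. So for a small fixed $\kappa$, both answers of $g$ are within $\eps$ of those of $f$ on $I$, while $D(f,g)\geq c\kappa\eps\max|P_0|$. \qed

\end{document}
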